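\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}

\def\KK{{\mathbb{K}}}
\def\AA{{\mathbb{A}}}
\def\PP{{\mathbb{P}}}
\def\UU{{\mathbb{U}}}
\def\ZZ{{\mathbb{Z}}}
\def\QQ{{\mathbb{Q}}}
\def\CC{{\mathbb{C}}}
\def\Res{{\mathrm{Res}}}
\def\Disc{{\mathrm{Disc}}}
\def\Spec{{\mathrm{Spec}}}
\def\Oc{{\mathcal{O}}}
\def\Cc{{\mathcal{C}}}
\def\Gc{{\mathcal{G}}}
\def\Lc{{\mathcal{L}}}
\def\Rb{{\mathbf{R}}}
\def\Ms{{\mathsf{M}}}
\def\Hs{{\mathsf{H}}}
\def\As{{\mathsf{A}}}

\begin{document}

\title{Determinantal formulas for eigendiscriminants in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

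\begin{abstract}
The eigendiscriminant $\Delta_{n,d}$ is the irreducible polynomial that detects the $d$-dimensional tensors of format $n\times\cdots\times n$ whose eigenscheme is singular. For $n=3$ and $n=4$, Bus\'e expressed it as a quotient of products of determinants. We prove that, for all $n\geq 2$ and $d\geq 3$, it is the determinant of one explicit matrix divided by one of its principal minors. We then remove the denominator whenever $(n-4)(d-2)\leq 3$, a range that contains all ternary and quaternary formats. This range is optimal among matrices whose cokernel is a module over the normalization of the discriminant. For cubic surfaces we obtain a single determinant of size $26$, which answers a question of Ranestad and Sturmfels.
\end{abstract}

\maketitle

\section{Introduction}

A square matrix has finitely many eigenlines, all simple, exactly when the discriminant of its characteristic polynomial is nonzero. Tensors have a similar invariant. A $d$-dimensional tensor of format $n\times\cdots\times n$ determines forms $\psi_0,\ldots,\psi_{n-1}$ of degree $d-1$, hence a rational map $\Psi:\PP^{n-1}\dashrightarrow\PP^{n-1}$. Its \emph{eigenscheme} is cut out by the $2$-minors of
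$$\begin{pmatrix}\psi_0&\psi_1&\cdots&\psi_{n-1}\\ x_0&x_1&\cdots&x_{n-1}\end{pmatrix}.$$
Abo, Seigal and Sturmfels \cite{ASS17} proved that the tensors whose eigenscheme is non-reduced or infinite form an irreducible hypersurface of degree $n(n-1)(d-1)^{n-1}$. Its equation is the \emph{eigendiscriminant} $\Delta_{n,d}$. For a symmetric tensor, $\Psi$ is the polar map of a hypersurface of degree $d$. Ranestad and Sturmfels asked for a compact determinantal formula in the case of cubic surfaces, and listed such formulas for eigendiscriminants among their ten open problems \cite[Question 17 and Section 4]{RaSt}.

The closest earlier work is that of Bus\'e \cite{Bus20}. For $n=3,4$ he factored the discriminant of $n-1$ of the above minors and identified $\Delta_{n,d}$ as one of the factors. This expresses $\Delta_{4,d}$ as a product of four determinants divided by a product of five, with a denominator that may vanish on the tensor of interest. We know of no closed formula for $n\geq5$, and of no formula without denominator for $n,d\geq 3$.

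\medskip

This paper has three main results. The first, Theorem \ref{thm:all}, covers all $n\geq2$ and $d\geq3$. It is an identity over the integers
$$\Delta_{n,d}=\det\Ms/\det\Ms',$$
where $\Ms$ is a matrix of Macaulay type and $\Ms'$ is a principal submatrix. The same theorem extracts $\Delta_{n,d}$ from the discriminant of a complete intersection, with at most one other nonconstant irreducible factor. The second result, Theorem \ref{thm:single}, writes $\Delta_{n,d}$ as a \emph{single} determinant, with entries of degree at most $n+1$, whenever
$$(n-4)(d-2)\leq 3.$$
For $n=3$ and $n=4$ it holds over $\ZZ$ for every $d\geq 3$, so the denominators of \cite{Bus20} can be removed altogether. The other cases are $(n,d)=(5,3),(5,4),(5,5),(6,3),(7,3)$. For cubic surfaces, Corollary \ref{cor:cubic} gives a matrix of size only $26$. The third result, Theorem \ref{thm:sharp}, shows that the inequality is sharp among matrices whose cokernel is a module over the normalization of the discriminant. We do not prove sharpness among arbitrary matrices.

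Our starting point is to keep the eigenvalue as a variable, as Cartwright and Sturmfels \cite{CS13} did to count eigenvalues. The single determinants come from the method of higher direct images of Weyman \cite{Wey94}, which extends the Cayley method of \cite{GKZ}. In general this method yields a long complex, and our work consists in finding when two terms suffice and in writing the map down. For resultants, such maps were made explicit in \cite{Jou97,DD01,ESW03,GZ26}. The use of rank one Cohen--Macaulay modules to rule out determinantal formulas also has precedents for resultants \cite{ESW03,BK19}.

\medskip

Section \ref{sec:prelim} fixes notation and recalls the results we use. Sections \ref{sec:all}, \ref{sec:single} and \ref{sec:sharp} prove the three theorems in turn.

\section{Notations and background material}\label{sec:prelim}

Throughout, $n\geq2$, $d\geq3$, and
$$r=n-1,\qquad e=d-1,\qquad w=d-2,\qquad N=1+e+\cdots+e^{r}.$$
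The components $\psi_0,\ldots,\psi_r$ of $\Psi$ are the generic forms of degree $e$ in $x=(x_0,\ldots,x_r)$. We write $\UU$ for their ring of coefficients over $\ZZ$, $\AA$ for $\Spec(\UU)$, and $\Psi'$ for the matrix $(\partial\psi_i/\partial x_j)$.

\subsection{Resultants and discriminants}
Resultants are normalized to equal $1$ on powers of the variables. The polynomial $\Res(\Psi)\in\UU$ is primitive, irreducible and of degree $ne^r$. Let $F=(F_0,\ldots,F_r)$ and $G$ be forms in $x_0,\ldots,x_r,z$ over an algebraically closed field. If $\Res(F|_{z=0})\neq0$ and all solutions of $F(a,1)=0$ are simple, the Poisson formula \cite{Jou91} reads
\begin{equation}\label{eq:poisson}
\Res(F,G)=\Res(F|_{z=0})^{\deg G}\prod_{F(a,1)=0}G(a,1).
\end{equation}
The discriminant of $F$ satisfies \cite[\S3.1.2]{BJ14}
\begin{equation}\label{eq:disc}
\Res\bigl(F,\det(\partial F_i/\partial x_j)\bigr)=\pm\Disc(F)\,\Res(F|_{z=0}).
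\end{equation}

Call a monomial $x^\alpha$ \emph{reduced} if no $x_i^e$ divides it. Let $\As_m$ be the square matrix indexed by the non-reduced monomials of degree $m$ whose column $x^\alpha$ lists the coefficients, on these monomials, of $(x^\alpha/x_i^e)\psi_i$. Here $i$ is the least index with $x_i^e\mid x^\alpha$. Let $\As'_m$ be the principal submatrix indexed by the monomials divisible by at least two of the $x_i^e$. Both become identity matrices when $\psi_i=x_i^e$, and empty determinants are equal to $1$. Macaulay's formula \cite{Mac02} states that
\begin{equation}\label{eq:macaulay}
\det\As_m=\Res(\Psi)\det\As'_m\qquad\text{for } m>nw.
\end{equation}

\subsection{Eigendiscriminants}\label{subsec:eig}
Let $T$ and $\Omega$ be the tangent and cotangent bundles of $\PP^r$, and put $E=T(w)=\Oc(e)^n/\Oc(w)x$. The map $\Psi$ defines a section $s$ of $E$ on $\PP^r\times\AA$, whose zero scheme $Z$ is the universal eigenscheme. Let
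$$\mathrm{d}s:T|_Z\longrightarrow E|_Z$$
be its differential, $\Cc$ the cokernel of $\mathrm ds$, and $R\subset Z$ the zero scheme of $\det(\mathrm ds)$. The projection to $\AA$ is denoted by $\pi$.

In the chart $x_0=1$ the components of $s$ are $\psi_i-x_i\psi_0$, for $1\leq i\leq r$. Since $e\geq 2$, the $2$-jet of $s$ at a point can be prescribed freely. Hence $Z$ is a vector bundle over $\PP^r$. Locally over $\PP^r$, the scheme $R$ is the product of the base, an affine space, and the hypersurface of singular $r\times r$ matrices. So, over $\ZZ$ and over every field, $R$ is integral and normal, and its dimension is one less than that of $\AA$. The map $\mathrm ds$ is injective, and $\Cc$ is a maximal Cohen--Macaulay sheaf of rank one on $R$.

The eigendiscriminant $\Delta=\Delta_{n,d}\in\UU$ is the primitive irreducible equation of $\pi(R)$, and is defined up to sign. We use two known facts: $\Delta$ is irreducible over $\CC$, of degree $nre^r$ \cite[Corollary 4.2]{ASS17}, and $R\to V(\Delta)$ is birational \cite[Theorem 2.2 and Example 2.8]{ALS22}.

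\section{Eigendiscriminants in any number of variables}\label{sec:all}

Let $S=\UU[x,\lambda]$, graded by $\deg x_i=1$ and $\deg\lambda=w$, and put
$$f_i=\psi_i-\lambda x_i,\qquad i=0,\ldots,r.$$
On $Z$ there is a unique section $\lambda$ of $\Oc_Z(w)$ with $\Psi(x)=\lambda x$. Thus $V(f)\cap\{x\neq0\}$ is the punctured cone over $Z$. Write $\chi(t)=\det(tI-\Psi')=\sum_{i=0}^n c_i(x)t^{n-i}$ and define
\begin{equation}\label{eq:J}
J(x,\lambda)=\frac{\chi(e\lambda)-\chi(\lambda)}{e\lambda-\lambda}=\sum_{i=0}^{r}(1+e+\cdots+e^{r-i})\,c_i(x)\lambda^{r-i}.
\end{equation}
This form has degree $rw$, and $J(0,\lambda)=N\lambda^r$.

\begin{lem}\label{lem:J}
On $Z$, the map $\mathrm ds$ is induced by $\Psi'-\lambda I$, and $J=(-1)^r\det(\mathrm ds)$.
\end{lem}
\begin{proof}
In the chart $x_0=1$ we have $\lambda=\psi_0$ and $\partial_j(\psi_i-x_i\psi_0)=\partial_j\psi_i-x_i\partial_j\psi_0-\delta_{ij}\lambda$, which is the first claim. Euler's identity gives $\Psi'x=e\lambda x$ on $Z$. Hence $\chi(t)=(t-e\lambda)\overline\chi(t)$, where $\overline\chi$ is the characteristic polynomial of $\Psi'$ modulo $x$. The divided difference \eqref{eq:J} is therefore $\overline\chi(\lambda)$.
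\end{proof}

Let $\KK$ be an algebraic closure of the fraction field of $\UU$, and consider the system $\Psi(a)=a$ in $\KK^n$. At a solution $a\neq0$ we have
\begin{equation}\label{eq:affjac}
\det(I-\Psi'(a))=-wJ(a,1),
\end{equation}
which is nonzero because $R$ does not dominate $\AA$. At $a=0$ this determinant is $1$. There is no solution at infinity, as $\Res(\Psi)\neq0$. So there are $e^n=1+wN$ solutions, all simple. They are the origin and the points $\zeta a_p$, where $\zeta^w=1$ and $a_1,\ldots,a_N$ represent the eigenpoints. Note that $J(\zeta a_p,1)=J(a_p,1)$.

\begin{lem}\label{lem:product}
For a suitable choice of the sign of $\Delta$, which we adopt from now on,
$$\Delta=\Res(\Psi)^r\prod_{p=1}^N J(a_p,1).$$
\end{lem}
\begin{proof}
Let $P$ be the right-hand side. It is Galois invariant, so it lies in the fraction field of $\UU$. Put $F_i=\psi_i-z^wx_i$. By \eqref{eq:poisson},
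\begin{equation}\label{eq:resP}
\Res\bigl(F,J(x,z^w)\bigr)=NP^w.
\end{equation}
Since $\UU\otimes\QQ$ is integrally closed, it contains $P$. By Lemma \ref{lem:J}, each point of $R$ gives a common zero of $F$ and $J(x,z^w)$. Hence $P$ vanishes on the complex hypersurface $V(\Delta)$. Replacing $\Psi$ by $t^w\Psi$ replaces $a_p$ by $a_p/t$ and leaves $\Psi'(a_p)$ unchanged. So $P$ is homogeneous of degree $nre^r$, and $P=c\Delta$ with $c\in\QQ^*$.

Over $\UU[1/\Res(\Psi)]$, the section $\lambda$ vanishes nowhere on $Z$. There $Z$ is affine and proper over the base, hence finite. It is also flat, both schemes being regular and the map dominant. The product $\prod_pJ(a_p,1)$ is the norm of the function $J/\lambda^r$. Modulo a prime number $\ell$, the resultant is nonzero and $R$ still does not dominate $\AA$, so this norm is nonzero. Thus $P$ is a unit of the local ring $\UU_{(\ell)}$. So is $\Delta$, and therefore $c=\pm1$.
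\end{proof}

Put $\nu=2rw+1$, and let $\mathcal B$ be the set of monomials $x^\alpha\lambda^j$ of degree $\nu$ with $\alpha\neq0$. Let $\Ms$ be the square matrix indexed by $\mathcal B$ whose column $m$ lists the coefficients of
$$\begin{cases}
(m/x_i^e)\,f_i&\text{if $i$ is the least index with $x_i^e\mid m$},\\
(m/\lambda^r)\,J&\text{if there is no such index}.
\end{cases}$$
In the second case $|\alpha|\leq nw$, so $\lambda^r$ does divide $m$. All these polynomials lie in the ideal $(x)$, so they are combinations of elements of $\mathcal B$. Let $\Ms'$ be the principal submatrix indexed by the monomials divisible by at least two of $x_0^e,\ldots,x_r^e,\lambda^r$.

\begin{thm}\label{thm:all}
For all $n\geq2$ and $d\geq3$, we have $\det\Ms'\neq0$ and
\begin{equation}\label{eq:main}
\det\Ms=\Delta_{n,d}(\Psi)\,\det\Ms'
\end{equation}
in $\UU$. Moreover, the forms $F_i=\psi_i-z^{w}x_i$ satisfy
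\begin{align}
\Res\bigl(F_0,\ldots,F_r,J(x,z^w)\bigr)&=N\,\Delta_{n,d}(\Psi)^{w},\label{eq:res}\\
\Disc(F_0,\ldots,F_r)&=\pm w^{wN}\,\Delta_{n,d}(\Psi)^{w}\,\Res(\Psi)^{w-1}.\label{eq:discF}
\end{align}
\end{thm}
\begin{proof}
Formula \eqref{eq:res} is \eqref{eq:resP}. By \eqref{eq:poisson} and \eqref{eq:affjac}, the left-hand side of \eqref{eq:disc} is
$$\pm\Res(\Psi)^{nw}\,w^{wN}\prod_pJ(a_p,1)^w=\pm w^{wN}\Delta^w\Res(\Psi)^w,$$
which gives \eqref{eq:discF}.

To prove \eqref{eq:main}, write $\mathcal B=\mathcal B_1\sqcup\mathcal B_2$, where $\mathcal B_2$ consists of the monomials with $x^\alpha$ reduced, and split $\Ms$ into blocks $\Ms_{ij}$ accordingly. When the monomials are ordered by their exponent $j$ of $\lambda$, the matrix $\Ms_{11}$ is block triangular with diagonal blocks $\As_{\nu-jw}$. The matrix $\Ms'$ is also block triangular. Its diagonal blocks are $\As'_{\nu-jw}$ for $j<r$ and $\As_{\nu-jw}$ for $j\geq r$, so $\det\Ms'\neq0$. For $j<r$ we have $\nu-jw>nw$, and \eqref{eq:macaulay} yields
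\begin{equation}\label{eq:M11}
\det\Ms_{11}=\Res(\Psi)^r\det\Ms'.
\end{equation}

All the $\As_m$ are invertible over $\KK$. By induction on the degree, the $e^n$ reduced monomials therefore span $\KK[x]/(\Psi(x)-x)$. This is the algebra of functions on the $e^n$ solutions, so they form a basis of it. Those with $\alpha\neq0$ and $|\alpha|\equiv\nu\pmod w$ form a basis of the functions $\varphi$ satisfying $\varphi(0)=0$ and $\varphi(\zeta a)=\zeta^\nu\varphi(a)$. They are exactly the elements of $\mathcal B_2$ with $\lambda$ set to $1$, because $\nu>nw$.

It follows that the evaluation map $\KK^{\mathcal B}\to\KK^N$ at the points $(a_p,1)$ is bijective on $\KK^{\mathcal B_2}$. It kills the columns of $\Ms$ indexed by $\mathcal B_1$. It therefore conjugates the Schur complement $\Ms_{22}-\Ms_{21}\Ms_{11}^{-1}\Ms_{12}$ to the diagonal matrix with entries $J(a_p,1)$. Hence $\det\Ms=\det\Ms_{11}\prod_pJ(a_p,1)$, and we conclude by \eqref{eq:M11} and Lemma \ref{lem:product}.
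\end{proof}

Formula \eqref{eq:main} evaluates $\Delta$ at any map over any commutative ring, even when $\det\Ms'$ vanishes. Following Canny \cite{Can90}, replace $\psi_i$ by $\psi_i+tx_i^e$. Then $\Ms'$ becomes $\Ms'+tI$, whose determinant is monic in $t$, so one can divide by it and then set $t=0$.

\begin{ex}
Let $\psi_i=\gamma_ix_i^e$. There are $\binom nm w^{m-1}$ eigenpoints with exactly $m$ nonzero coordinates, and $J(a_p,1)=(-w)^{m-1}$ at each of them. Lemma \ref{lem:product} gives
$$\Delta_{n,d}=(-w)^{ne^r-N}(\gamma_0\cdots \gamma_r)^{re^r}.$$
For $n=d=3$ this is $-(\gamma_0\gamma_1\gamma_2)^8$, in agreement with the term of highest degree in the second computation of \cite[Example 3.3]{Bus20}.
\end{ex}

We end this section with the case $(n,d)=(4,3)$, which contains cubic surfaces. Put $f_4=J$ and $y=(y_0,\ldots,y_4)=(x_0,\ldots,x_3,\lambda)$, and let $y'$ be a second set of variables. Let $\mathrm{Bez}\in S_3\otimes_\UU S_3$ be the component of bidegree $(3,3)$ of
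$$\det\left(\frac{f_i(y'_0,\ldots,y'_{j-1},y_j,\ldots,y_4)-f_i(y'_0,\ldots,y'_{j},y_{j+1},\ldots,y_4)}{y_j-y'_j}\right)_{0\leq i,j\leq4}.$$
Let $\rho$ be the linear map that eliminates $\lambda$ from a cubic form by the successive substitutions
$$\lambda^3\mapsto\lambda^3-J/15,\qquad\lambda^2x_i\mapsto\lambda\psi_i,\qquad\lambda x_ix_j\mapsto x_j\psi_i\quad(j\leq i).$$
Let $\mathsf B$ be the $20\times20$ coefficient matrix of $(\rho\otimes\rho)(\mathrm{Bez})$, and let $\mathsf K$ be the $20\times6$ coefficient matrix of the minors $x_j\psi_i-x_i\psi_j$, $i<j$. Their entries have degree $6$ and $1$ respectively.

\begin{cor}\label{cor:cubic}
The eigendiscriminant $\Delta_{4,3}$ is given by a determinant of size $26$:
$$\Delta_{4,3}=\pm15\,\det\begin{pmatrix}\mathsf B&\mathsf K\\ \mathsf K^T&0\end{pmatrix}.$$
\end{cor}
\begin{proof}
Let $\Phi$ be the $35\times21$ coefficient matrix of the cubics $y_jf_i$ ($i\leq3$) and $J$. The hybrid resultant formula of Jouanolou \cite{Jou97} and D'Andrea--Dickenstein \cite[Theorem 3.2]{DD01}, for the degrees $(2,2,2,2,3)$ and $t=3$, has an empty extraneous minor. Together with \eqref{eq:res}, it gives
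$$15\,\Delta_{4,3}=\Res(f_0,\ldots,f_4)=\pm\det\begin{pmatrix}\mathrm{Bez}&\Phi\\ \Phi^T&0\end{pmatrix}.$$
A unimodular change replaces the six columns $x_jf_i$ of $\Phi$ with $j>i$ by $x_jf_i-x_if_j=x_j\psi_i-x_i\psi_j$. The other fifteen columns have leading terms $-\lambda x_ix_j$, $-\lambda^2x_i$ and $15\lambda^3$ with respect to $\lambda$. Together with the twenty cubic monomials in $x$, they form a basis of $S_3\otimes\QQ$ of determinant $\pm15$, and $\rho$ is the projection along them. Passing to this basis on both sides divides the determinant by $15^2$, and turns fifteen columns and fifteen rows into unit vectors. Expanding along these leaves the stated matrix.
\end{proof}

\section{Eigendiscriminants as single determinants}\label{sec:single}

From now on $n\geq3$. The formulas of Section \ref{sec:all} use only the determinant of $\mathrm ds$. To remove denominators we use its cokernel $\Cc$. We first construct an explicit complex representing $\Rb\pi_*\Cc(k)$, and then determine when it reduces to two terms.

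Let $(K_\bullet,\kappa)$ be the Koszul complex of $f_0,\ldots,f_r$ over $S$, with generators $u_i$ of degree $e$ such that $\kappa u_i=f_i$. Consider the maps
$$L_2=S\xrightarrow{\ \varepsilon\ }L_1=S(1)^n\oplus S(w)\xrightarrow{\ G\ }L_0=S(e)^n,\qquad
\varepsilon=\binom{x}{w\lambda},\quad G=\bigl(\Psi'-\lambda I\ \big|\ {-x}\bigr).$$
If $b_0,\ldots,b_r$ is the basis of $L_0$, then $G\varepsilon=e\sum_i f_ib_i$. Hence the following formulas define a differential $D$ on $\mathbb F=K_\bullet\otimes L_\bullet$:
\begin{align*}
D(\omega\otimes v)&=\kappa\omega\otimes v&&(v\in L_0),\\
D(\omega\otimes v)&=-\kappa\omega\otimes v+\omega\otimes Gv&&(v\in L_1),\\
D(\omega\otimes 1)&=\kappa\omega\otimes 1+\omega\otimes\varepsilon-e\textstyle\sum_i(u_i\wedge\omega)\otimes b_i&&(1\in L_2).
\end{align*}

Write $(y_0,\ldots,y_n)=(x_0,\ldots,x_r,\lambda)$. Put $S^{(0)}=S$ and $S^{(i+1)}=S^{(i)}[1/y_i]/S^{(i)}$. The Laurent monomials whose exponents are negative exactly in $y_0,\ldots,y_{i-1}$ form a $\UU$-basis of $S^{(i)}$. Let $p_i$ be the operator on Laurent polynomials that keeps these monomials and discards the others, and put
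$$\beta=(p_0D)(p_1D)\cdots(p_nD):\ \mathbb F\otimes S^{(n+1)}\longrightarrow\mathbb F.$$
For an integer $k$, we take components of degree $k$ and define finite free $\UU$-modules $W_j$ and maps $\partial_j:W_j\to W_{j-1}$ by
\begin{equation}\label{eq:W}
W_j=(\mathbb F_j)_k\oplus(\mathbb F_{j+n}\otimes S^{(n+1)})_k,\qquad
\partial(a,\eta)=\bigl(Da+\beta\eta,\ (-1)^np_{n+1}D\eta\bigr).
\end{equation}
The entries of $\partial$ have degree at most $n+1$ in the coefficients of $\Psi$. The maps $\partial_j$ are homogeneous for a second grading, in which the coefficients of $\Psi$, the variable $\lambda$, the $u_i$, and the generators of $L_2$ and $S(1)^n$ have degree $1$, while $x$ and the other generators have degree $0$. This is the grading meant whenever we call $W$ graded.

\begin{lem}\label{lem:W}
Let $\Lambda$ be $\ZZ$ or $\QQ$. If $w$ is invertible in $\Lambda$ or does not divide $k$, then $W\otimes\Lambda$ is a complex that represents $\Rb\pi_*\Cc(k)\otimes\Lambda$.
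\end{lem}
\begin{proof}
The sequence $0\to S^{(i)}\to S^{(i)}[1/y_i]\to S^{(i+1)}\to0$ is split over $\UU$ by the monomial bases. After tensoring with $\mathbb F$, its connecting morphism is $p_iD$, which anticommutes with the differentials. Hence $D\beta=(-1)^{n+1}\beta p_{n+1}D$ and $\partial^2=0$. The composite $\beta$ of these connecting morphisms represents, up to sign, the canonical map $\Rb\Gamma_{(y)}\mathbb F\to\mathbb F$ from local cohomology. So its cone $W$ represents $\Rb\Gamma(Y,\mathbb F)_k$, where $Y=\Spec(S)\setminus V(y)$.

Near $\{x=0\}\subset Y$ we can write $f=(\Theta-\lambda I)x$, where the matrix $\Theta$ vanishes at $x=0$. Thus $(f)=(x)$ there. So $V(f)\cap Y$ is the disjoint union of $\{x=0\}$ and the punctured cone over $Z$. In particular $f$ is a regular sequence along it, and $\mathbb F|_Y$ is quasi-isomorphic to the restriction of $L_\bullet$ to these two pieces.

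On $\{x=0\}$ we have $\varepsilon=(0,w\lambda)^T$ and $G=(-\lambda I\mid0)$. The homology is killed by $w$ and lies in degrees divisible by $w$, so it does not contribute. On the cone over $Z$, the vector $x$ spans a subbundle. Cancelling $S(w)$ against its image in $L_0$, and then $L_2$ against its image in $S(1)^n$, leaves the map $T|_Z\to E|_Z$ induced by $\Psi'-\lambda I$. By Lemma \ref{lem:J}, this is a resolution of $\Cc$.
\end{proof}

Let $\Bbbk$ be a field, viewed as a $\UU$-algebra through $\Psi=0$, and put
$$\mathrm{Tor}_j(k)=H_j\bigl(\Rb\pi_*\Cc(k)\otimes^{\mathbf L}_\UU\Bbbk\bigr),\qquad t=(n-3)w-k.$$

\begin{lem}\label{lem:tor}
If $k<w$ and $t\leq2$, then $\mathrm{Tor}_j(k)=0$ for all $j\neq0,1$. In characteristic zero the same holds if $k\leq w$ and $t\leq3$. Conversely, in characteristic zero and for $n\geq4$, we have $\mathrm{Tor}_2(k)\neq0$ if $k>w$, and $\mathrm{Tor}_{-1}(k)\neq0$ if $t\geq4$.
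\end{lem}
\begin{proof}
\emph{Step 1: a resolution of $\Cc$.} On the chart $x_a\neq0$, let $\nabla^a$ be the connection on $E$ for which the frame $x_a^eb_i$, $i\neq a$, is flat. Represent sections $\xi$ of $T$ and $v$ of $E$ by vectors of degree $1$ and $e$. Then
$$\nabla^a_\xi v=\xi(v)-(v_a/x_a)\xi-e(\xi_a/x_a)v\pmod x.$$
Hence $\nabla^b_\xi-\nabla^a_\xi$ is the endomorphism
\begin{equation}\label{eq:theta}
\theta(\xi)=e\,h(\xi)\,\mathrm{id}+h\otimes\xi\ \in\ \Omega\otimes T=E^*\otimes E,
\end{equation}
where the cocycle $h=\mathrm d\log(x_a/x_b)$ represents a generator of $H^1(\Omega)$.

The Koszul complex $\bigwedge^\bullet E^*$ of $s$ resolves $\Oc_Z$. So on each chart, the cone of $1\otimes\nabla^as:\bigwedge^\bullet E^*\otimes T\to\bigwedge^\bullet E^*\otimes E$ resolves $\Cc$. On overlaps, these maps are homotopic through $\omega\otimes\xi\mapsto\theta(\xi)\wedge\omega$. The homotopies form an additive cocycle, so they glue the cones to a resolution $\Gc_\bullet$ of $\Cc$. Its terms are vector bundles pulled back from $\PP^r$, with exact sequences
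\begin{equation}\label{eq:G}
0\to\Omega^p\otimes T(j_p)\to\Gc_p(k)\to\Omega^{p-1}\otimes T(j_p)\to0,\qquad j_p=k-(p-1)w,
\end{equation}
for $0\leq p\leq r+1$. Up to sign, their extension classes are given by the homotopies. The differential of $\Gc_\bullet$ vanishes at $\Psi=0$, so base change gives
$$\mathrm{Tor}_j(k)=\bigoplus_{p-q=j}H^q(\PP^r_\Bbbk,\Gc_p(k)).$$

\emph{Step 2: cohomology of the two ends of \eqref{eq:G}.} By Bott's formula, which holds over any field, $H^q(\Omega^a(j))$ is nonzero exactly when $q=0$ and $j>a$, or $q=a$ and $j=0$, or $q=r$ and $j<a-r$. Combining it with the Euler sequence, Serre duality and $\Omega^r\otimes T\simeq\Omega^{r-1}$, we get the following.
\begin{itemize}
\item[(a)] For $a\geq1$ and $j\leq0$, we have $H^0(\Omega^a\otimes T(j))=0$, except that $H^0(\Omega\otimes T)=\Bbbk\cdot\mathrm{id}$.
\item[(b)] If $0<q<r$ and $H^q(\Omega^a\otimes T(j))\neq0$, then $(q,j)=(a,-1)$, or $(q,j)=(a-1,0)$, or else $q=r-1$, $a<r$ and $j<a-r$.
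\item[(c)] The dual of $H^r(\Omega^a\otimes T(j))$ is $H^0(\Omega^{r-a}\otimes\Omega(-j))\subset H^0(\Omega^{r-a}(-j-1))^n$. For $a<r$, it vanishes unless $-j\geq r-a+2$.
\end{itemize}
We apply these facts with $a\in\{p-1,p\}$ and $j=j_p$, assuming $k\leq w$ and $t\leq3$.

Suppose $p-q\geq2$, so that $q<r$. Then $j_p\leq0$, with equality only for $p=2$ and $k=w$. If $q>0$, then $q<a$ and $j_p<0$, which excludes the first two cases of (b). The third case would force $p=r+1$ and $a=r$, so it is excluded too. By (a), the only group that can be nonzero is therefore $H^0(\Gc_2(w))$.

Suppose $p-q\leq-1$, and put $b=r-p\geq1$. Then $-j_p=t-(b-1)w\leq t-b+1$. If $q<r$, only the third case of (b) can occur, as $q>a$. It requires $b\geq2$ and $-j_p\geq b+1$, hence $t\geq4$, which is false. If $q=r$, then (c) requires $t\geq2b+1$. So the only group that can be nonzero is $H^r(\Gc_{r-1}(k))$ with $t=3$. This proves the first assertion.

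\emph{Step 3: the two remaining groups vanish in characteristic zero.} Let $k=w$, and write $\mathrm{id}=\sum_i\alpha_i\otimes\alpha_i^*$ in a local frame $(\alpha_i)$ of $\Omega$. By \eqref{eq:theta}, the connecting map $H^0(\Omega\otimes T)\to H^1(\Omega^2\otimes T)$ sends $\mathrm{id}$, up to sign, to the class of
$$e\sum_i(\alpha_i\wedge h)\otimes\alpha_i^*+\sum_i(h\wedge\alpha_i)\otimes\alpha_i^*=w\sum_i(\alpha_i\wedge h)\otimes\alpha_i^*.$$
Contraction maps this class to $w(r-1)[h]\neq0$ in $H^1(\Omega)$. Hence $H^0(\Gc_2(w))=0$.

Now let $t=3$. The Serre dual of \eqref{eq:G} for $p=r-1$ is an extension with subbundle $\Omega^2\otimes\Omega(3)$ and quotient $\Omega\otimes\Omega(3)$. The subbundle has no sections, by (c). So we must show that the connecting map
$$H^0(\Omega\otimes\Omega(3))\to H^1(\Omega^2\otimes\Omega(3))$$
is injective. By transposing the homotopy, we find that it is induced, up to sign, by
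$$\alpha\otimes\gamma\mapsto e\,(\alpha\wedge\gamma)\otimes h+(\alpha\wedge h)\otimes\gamma.$$
A section $\tau$ of $\Omega\otimes\Omega(3)$ is a trilinear form on $\Bbbk^n$ with $\tau(x,\cdot,x)=\tau(\cdot,x,x)=0$, so it is alternating. Write locally $\tau=\sum\alpha\otimes\gamma=-\sum\gamma\otimes\alpha$, and put
$$\overline\tau=\sum\alpha\wedge\gamma,\qquad X_1=\overline\tau\otimes h,\qquad X_2=\sum(\alpha\wedge h)\otimes\gamma.$$
The comultiplication $\Omega^3\to\Omega^2\otimes\Omega$ sends $\overline\tau\wedge h$ to $X_1-2X_2$. As $H^1(\Omega^3(3))=0$, we get $[X_1]=2[X_2]$, and the image of $\tau$ is $(e+\frac12)[X_1]$. Up to sign, $[X_1]$ is the image of $\overline\tau$ under the connecting map of the Euler sequence
$$0\to\Omega^2\otimes\Omega(3)\to\Omega^2(2)^n\to\Omega^2(3)\to0.$$
That map is injective because $H^0(\Omega^2(2))=0$, and $\overline\tau\neq0$ if $\tau\neq0$. This proves the second assertion.

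\emph{Step 4: the converse.} If $k>w$, then $j_2>0$. So $H^0(\Omega\otimes T(j_2))\neq0$, while $H^1(\Omega^2\otimes T(j_2))=0$ by (b). Hence $H^0(\Gc_2(k))\neq0$. If $t\geq4$, then $H^r(\Gc_{r-1}(k))$ surjects onto $H^r(\Omega^{r-2}\otimes T(-t))$. The dual of this space is $H^0(\Omega^2\otimes\Omega(t))$, which contains $H^0(\Omega^3(t))\neq0$.
\end{proof}

Write $(W^0,\partial^0)$ for the complex of free $\Lambda$-modules obtained from $W\otimes\Lambda$ by setting $\Psi=0$. The monomial bases identify $W_j\otimes\Lambda$ with $W_j^0\otimes\UU$.

\begin{thm}\label{thm:single}
Assume that $(n-4)(d-2)\leq3$. Take $(\Lambda,k)=(\ZZ,d-3)$ if $(n-4)(d-2)\leq1$, and $(\Lambda,k)=(\QQ,d-2)$ otherwise. Then $\operatorname{im}\partial^0_2$ has a graded complement $P_1$ in $W^0_1$, and $\ker\partial^0_0$ has a graded complement $P_0$ in $W_0^0$. For any choice of them, the matrix $\Hs$ of the map
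$$P_1\otimes\UU\longrightarrow(W^0_0/P_0)\otimes\UU$$
induced by $\partial_1$ is square, has entries of degree at most $n+1$, and satisfies
$$\det\Hs=c\,\Delta_{n,d}(\Psi),\qquad c\in\Lambda^*.$$
In particular, $\det\Hs=\pm\Delta_{n,d}(\Psi)$ in $\UU$ for $n=3,4$ and all $d\geq3$.
\end{thm}
\begin{proof}
In the first case $k=w-1$ and $t=(n-4)w+1\leq2$. In the second case $k=w$ and $t=(n-4)w\leq3$. Lemmas \ref{lem:W} and \ref{lem:tor} apply in both cases. They show that $W^0$ is exact outside degrees $0$ and $1$ over every residue field of $\Lambda$. Hence the complements exist, and $W^0$ is the direct sum of $P_1\to\ker\partial_0^0$ and a split exact graded complex.

Each isomorphism in this split complex is the value at $\Psi=0$ of a square block of $\partial$. The determinant of such a block is homogeneous and is a unit at $\Psi=0$, so the block is invertible over $\UU\otimes\Lambda$. We cancel these blocks one at a time, starting from the two ends of the complex. Each cancellation only restricts the next differential to a summand or composes it with a projection. So $\Rb\pi_*\Cc(k)\otimes\Lambda$ is represented by the two-term complex with matrix $\Hs$.

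This complex is exact away from $\pi(R)=V(\Delta)$. Thus $\Hs$ is square and $\det\Hs=c\Delta^m$ with $c\in\Lambda^*$. The exponent $m$ is the length of $\operatorname{coker}\Hs=\pi_*\Cc(k)\otimes\Lambda$ at the generic point of $V(\Delta)$. Since $R\to V(\Delta)$ is birational and $\Cc$ has rank one on $R$, we have $m=1$.
\end{proof}

The modules $P_0$ and $P_1$ are found once for each format, by linear algebra on constant matrices. Over $\QQ$ they can be spanned by monomials, and $\Hs$ is then a submatrix of the matrix $\partial_1$ in \eqref{eq:W}. For $n=3,4$ the identity holds in $\UU$ and has no denominator, so it evaluates the eigendiscriminant of every plane curve and every surface in $\PP^3$ of degree $d\geq3$, in any characteristic.

\section{Optimality of the range}\label{sec:sharp}

In this section all schemes are taken over $\CC$. Let $B=(\UU\otimes\CC)/(\Delta)$, and let $\widetilde B=\pi_*\Oc_R$ be its normalization. A square matrix over $\UU\otimes\CC$ with determinant in $\CC^*\Delta$ will be called a \emph{normal determinantal formula} if the $B$-module structure of its cokernel extends to $\widetilde B$. Any such matrix whose cokernel is the direct image of a sheaf on $R$, or on a desingularization of $V(\Delta)$, is normal. This includes the matrices $\Hs$ of Theorem \ref{thm:single}.

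We first bound the size of the loci where $R\to V(\Delta)$ is not finite.

\begin{lem}\label{lem:small}
The closed set $R'$ of points of $R$ that are not isolated in their fiber has codimension at least $2$ in $R$. If the fiber of $R$ over $\mathfrak p\in\Spec(B)$ has dimension $\varphi\geq1$, then $\dim B_{\mathfrak p}\geq2\varphi+1$.
\end{lem}
\begin{proof}
The points where $\mathrm ds$ has corank at least $2$ have codimension $3$ in $R$. At a point of corank one, the second derivative of $s$ induces a quadratic map from $\ker(\mathrm ds)$ to $\operatorname{coker}(\mathrm ds)$. If this map is nonzero, the point is an isolated double point of the eigenscheme. Since $2$-jets can be prescribed freely, the points of corank one where it vanishes form an irreducible subset of codimension one in $R$. This subset is not contained in $R'$. Indeed, for
$$\psi_0=x_0^{e-2}x_1^2,\qquad\psi_1=0,\qquad\psi_i=x_0^{e-1}x_i\quad(i\geq2),$$
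the local ideal of the eigenscheme at $(1:0:\cdots:0)$ is $(x_1^3,x_2,\ldots,x_r)$. This proves the first claim. It also shows that $\pi(R')$ has codimension at least $3$ in $V(\Delta)$, which is the second claim for $\varphi=1$.

Let $\varphi\geq2$, and fix a linear subspace of codimension $\varphi$ in $\PP^r$. A subvariety of dimension $\varphi$ of an eigenscheme meets it at a point where $s=0$ and $\mathrm ds$ has corank at least $\varphi$. At a given point, these conditions have codimension $r+\varphi^2$ in $\AA$, and the point varies in dimension $r-\varphi$. Hence $\dim B_{\mathfrak p}\geq\varphi^2+\varphi-1\geq2\varphi+1$.
\end{proof}

\begin{thm}\label{thm:sharp}
For $n,d\geq3$, the eigendiscriminant $\Delta_{n,d}$ has a normal determinantal formula if and only if $(n-4)(d-2)\leq3$.
\end{thm}
\begin{proof}
One direction is Theorem \ref{thm:single}. For the other, suppose that $(n-4)w\geq4$, so that $r\geq4$, and let $Q$ be the cokernel of a normal determinantal formula.

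\emph{Step 1: identification of $Q$.} The $\widetilde B$-module $Q$ is maximal Cohen--Macaulay of rank one, hence reflexive. By Zariski's main theorem and Lemma \ref{lem:small}, the map $R\to\Spec(\widetilde B)$ is an isomorphism outside subsets of codimension at least $2$ on both sides. So $Q=\pi_*\Lc$ for a reflexive sheaf $\Lc$ of rank one on $R$.

Over any field, the class group of the hypersurface of singular $r\times r$ matrices is generated by the cokernel of the generic matrix \cite[Corollary 8.4]{BV88}. The fibration $R\to\PP^r$ is locally trivial with integral fibers. Hence the class of $\Lc$ is $m[\Cc]+k[\Oc(1)]$ for some integers $m$ and $k$.

The local equations $(x_1^2,x_2^2,x_3,\ldots,x_r)$, obtained with $\psi_0=0$, give a point of corank $2$ in $R\setminus R'$. The sheaf $\Lc$ is Cohen--Macaulay at this point, because $Q$ is. Near it, $R$ is the product of a smooth variety and the cone over the quadric $\PP^1\times\PP^1$. The second local cohomology of the class $m[\Cc]$ at the vertex of this cone is $\bigoplus_iH^1(\PP^1\times\PP^1,\Oc(i+m,i))$, which is nonzero for $|m|\geq2$. Thus $|m|\leq1$.

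The transposed matrix has cokernel $\mathrm{Hom}(Q,\omega_{\widetilde B})$, so it is also a normal determinantal formula. Adjunction gives $\omega_Z=\Oc_Z(rw)$ and $\omega_R=\Oc_R(2rw)$. Transposition therefore replaces $(m,k)$ by $(-m,2rw-k)$. We may thus assume that $\Lc=\Cc(k)$, or that $\Lc=\Oc_R(k)$ with $k\geq rw$. In both cases $\Lc$ is maximal Cohen--Macaulay on $R$.

\emph{Step 2: the higher direct images of $\Lc$ vanish.} Suppose not, and localize at a generic point $\mathfrak p$ of the union of their supports, so that they have finite length. Let $\varphi\geq1$ be the dimension of the fiber over $\mathfrak p$, and put $\delta=\dim B_{\mathfrak p}$. Then $\delta\geq2\varphi+1$ by Lemma \ref{lem:small}. The modules $(\Rb^q\pi_*\Lc)_{\mathfrak p}$ vanish for $q>\varphi$. For $1\leq q\leq\varphi$, local cohomology applied to the triangle $Q\to\Rb\pi_*\Lc\to\tau_{\geq1}\Rb\pi_*\Lc$ gives an exact sequence
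$$H^q_{\pi^{-1}(\mathfrak p)}(\Lc)\longrightarrow(\Rb^q\pi_*\Lc)_{\mathfrak p}\longrightarrow H^{q+1}_{\mathfrak p}(Q_{\mathfrak p}).$$
The left term vanishes because $\Lc$ has depth at least $\delta-\varphi>q$ along the fiber. The right term vanishes because $Q_{\mathfrak p}$ has depth $\delta>q+1$. This contradicts the choice of $\mathfrak p$.

\emph{Step 3: conclusion.} Now $\Rb\pi_*\Lc\simeq Q$ is represented by a two-term free complex, so its derived fiber at $\Psi=0$ has homology only in degrees $0$ and $1$. If $\Lc=\Cc(k)$, Lemma \ref{lem:tor} gives $k\leq w$ and $(n-3)w-k\leq3$. Hence $(n-4)w\leq3$, a contradiction.

If $\Lc=\Oc_R(k)$ with $k\geq rw$, consider the exact sequence
$$0\to\Oc_Z(k-rw)\xrightarrow{\det(\mathrm ds)}\Oc_Z(k)\to\Oc_R(k)\to0,$$
graded by the degree in the coefficients of $\Psi$. By the Koszul resolution, the derived fiber of $\Rb\pi_*\Oc_Z(k)$ at $\Psi=0$ is $\bigoplus_p\Rb\Gamma(\Omega^p(k-pw))[p]$, with the $p$-th summand in degree $p$. Since $\det(\mathrm ds)$ has degree $r$, the first term of the sequence contributes only in degrees at least $r>2$. So the second homology of the derived fiber of $\Rb\pi_*\Lc$ contains $H^0(\Omega^2(k-2w))$. This space is nonzero, as $k-2w\geq(n-3)w>2$, and we reach a contradiction again.
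\end{proof}

Theorem \ref{thm:sharp} says nothing about matrices that are not normal. Besides the $1\times1$ matrix $(\Delta)$, such formulas exist for the discriminant of binary forms \cite{Hov09}. We do not know whether nontrivial ones exist when $(n-4)(d-2)\geq4$. In that range, the best formula we prove is the quotient \eqref{eq:main}.

\begin{thebibliography}{99}

\bibitem{ALS22} H.~Abo, R.~Lazarsfeld and G.~G.~Smith, \emph{Ramification and discriminants of vector bundles and a quick proof of Bogomolov's theorem}, arXiv:2204.10352.

\bibitem{ASS17} H.~Abo, A.~Seigal and B.~Sturmfels, \emph{Eigenconfigurations of tensors}, Contemp. Math. 685 (2017), 1--25.

\bibitem{BV88} W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{BK19} D.~Bunnett and H.~Keneshlou, \emph{Determinantal representations of the cubic discriminant}, arXiv:1909.05579.

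\bibitem{Bus20} L.~Bus\'e, \emph{Formulas for the eigendiscriminants of ternary and quaternary forms}, arXiv:2006.10975.

\bibitem{BJ14} L.~Bus\'e and J.-P.~Jouanolou, \emph{On the discriminant scheme of homogeneous polynomials}, Math. Comput. Sci. 8 (2014), 175--234.

\bibitem{Can90} J.~Canny, \emph{Generalised characteristic polynomials}, J. Symbolic Comput. 9 (1990), 241--250.

\bibitem{CS13} D.~Cartwright and B.~Sturmfels, \emph{The number of eigenvalues of a tensor}, Linear Algebra Appl. 438 (2013), 942--952.

\bibitem{DD01} C.~D'Andrea and A.~Dickenstein, \emph{Explicit formulas for the multivariate resultant}, J. Pure Appl. Algebra 164 (2001), 59--86.

\bibitem{ESW03} D.~Eisenbud, F.-O.~Schreyer and J.~Weyman, \emph{Resultants and Chow forms via exterior syzygies}, J. Amer. Math. Soc. 16 (2003), 537--579.

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

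\bibitem{GZ26} F.~Groh and M.~Zach, \emph{Computing $A$-resultants via direct images}, arXiv:2602.14657.

\bibitem{Hov09} B.~Hovinen, \emph{Matrix factorizations of the classical discriminant}, Ph.D. thesis, University of Toronto, 2009.

\bibitem{Jou91} J.-P.~Jouanolou, \emph{Le formalisme du r\'esultant}, Adv. Math. 90 (1991), 117--263.

\bibitem{Jou97} J.-P.~Jouanolou, \emph{Formes d'inertie et r\'esultant: un formulaire}, Adv. Math. 126 (1997), 119--250.

\bibitem{Mac02} F.~S.~Macaulay, \emph{Some formulae in elimination}, Proc. London Math. Soc. 35 (1902), 3--27.

\bibitem{RaSt} K.~Ranestad and B.~Sturmfels, \emph{Twenty-seven questions about the cubic surface}, arXiv:1912.07347.

\bibitem{Wey94} J.~Weyman, \emph{Calculating discriminants by higher direct images}, Trans. Amer. Math. Soc. 343 (1994), 367--389.

\end{thebibliography}

\end{document}
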